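\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\es}{\varnothing}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\xs}{\mathbf{s}}
\newcommand{\xt}{\mathbf{t}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\rK}{K}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Geometric descriptions via compactness]
{Geometric descriptions of $n$-distributive lattices via compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

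\begin{document}

\begin{abstract}
A lattice~$L$ embeds into a lattice~$\ol{L}$ \emph{within its variety} if it embeds into~$\ol{L}$ and both satisfy the same identities. Santocanale and Wehrung proved that every $n$-distributive lattice embeds, within its variety, into an algebraic and strongly spatial lattice. We give a short proof, resting on one lemma: the covers of a join-irreducible filter by~$n$ filters form, below any given cover, a compact space, so one of them is minimal under refinement. The generation of the variety of $n$-distributive lattices by its finite members follows from the same lemma.

We also give a short proof that their join-semidistributive counterexample has no algebraic spatial extension within its variety. One explicit identity replaces the study of subdirectly irreducible lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A \emph{point} of a lattice is an element~$p$ such that $\setm{x}{x<p}$ has a largest member, and a lattice is \emph{spatial} when its points are join-dense. A lattice that is both algebraic and spatial is determined by its points and by the inequalities $p\leq q_1\vee\dots\vee q_m$ between them. It is \emph{strongly spatial} when, in addition, every finite cover of a point can be refined to a minimal one made of points (cf. Definition~\ref{D:Cov}).

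Following the work of Frink~\cite{Frink} on complemented modular lattices, Herrmann, Pickering, and Roddy~\cite{HPR} found an algebraic and spatial extension, within its variety, for each modular lattice. The main result of Santocanale and Wehrung~\cite[Theorem~5.3]{SW} does this beyond modularity: \emph{each $n$-distributive lattice has, within its variety, an algebraic and strongly spatial extension, which preserves whichever bounds exist}. Our purpose is to give a simpler proof of that result (Theorem~\ref{T:Main}).

As in~\cite{SW}, the extension is a quotient of the ideal lattice of the filter lattice, and the difficulty is to find minimal covers of join-irreducible filters. The argument in~\cite{SW}, adapted from Nation~\cite[Theorem~3.2]{Nation}, compares three kinds of covers: irredundant, tight, and minimal. It maximizes the size of an irredundant cover, shrinks that cover to a tight one by lower continuity, and then obtains minimality by counting. We make a single extremal choice instead. The relevant $n$-tuples of filters form a compact space, and any tuple that is minimal for refinement yields the required cover (Lemma~\ref{L:Min}). The extension is then read off as a closure system on the join-irreducible filters.

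The same lemma gives the solution, found in~\cite[Theorem~6.3]{SW}, of Huhn's problem~\cite{Huhn} on finite $n$-distributive lattices (Corollary~\ref{C:Fin}).

The other principal result of~\cite{SW} is negative: \emph{some bounded lattice, generating a locally finite variety of join-semidistributive lattices, has no algebraic spatial extension within its variety}. The proof occupies Sections~8--10 of~\cite{SW}. It involves a computation of congruences, ultraproducts, J\'onsson's Lemma, subdirect decompositions, and a case analysis for join-semidistributivity. In Section~\ref{S:Counter} we treat the same lattice without any of these. No result of~\cite{SW} is used in our proofs.

\section{Basic concepts}\label{S:Basic}

An element~$p$ of a lattice is \emph{join-irreducible} if every finite set with join~$p$ contains~$p$. The empty set is allowed, so~$p$ is not a least element. For subsets~$X$ and~$Y$ of a lattice~$L$, we write $L\dnw Y$ for the set of elements lying below some member of~$Y$, and we say that~$X$ \emph{refines}~$Y$ if $X\subseteq L\dnw Y$.

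\begin{definition}[{cf. \cite[Section~3]{SW}}]\label{D:Cov}
A \emph{cover} of an element~$p$ is a finite set~$X$ with $p\leq\bigvee X$. A cover~$Q$ of~$p$ is \emph{minimal} if every cover of~$p$ that refines~$Q$ contains~$Q$. A spatial lattice is \emph{strongly spatial} if every cover of a point is refined by a minimal cover of that point which consists of points.
\end{definition}

For a positive integer~$n$, a lattice is \emph{$n$-distributive} if it satisfies the identity
\begin{equation}\label{Eq:ndistr}
 x\wedge\bigvee_{0\leq j\leq n}y_j=
 \bigvee_{0\leq i\leq n}\Bigl(x\wedge\bigvee_{j\neq i}y_j\Bigr)\,.
\end{equation}
We need only the following Carath\'eodory property (cf.~\cite{Libkin,Nation}).

\begin{lemma}[folklore]\label{L:Car}
In an $n$-distributive lattice, every cover of a join-irreducible element~$p$ contains a cover of~$p$ with at most~$n$ elements.
\end{lemma}

\begin{proof}
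Split a cover with more than~$n$ elements into $n+1$ nonempty parts, with joins $y_0,\dots,y_n$. For $x:=p$, both sides of~\eqref{Eq:ndistr} equal~$p$. Hence so does one of the joinands on the right, and the corresponding part can be discarded. Repeat.
\end{proof}

We denote by~$\Id L$ the lattice of all nonempty ideals of~$L$, and by~$\Fil L$ the lattice of all nonempty filters of~$L$ under \emph{reverse} inclusion. Finite joins in~$\Fil L$ are intersections, and the least element is~$L$. The lattice~$L$ embeds into both lattices, by principal ideals and principal filters. Moreover, \emph{$\Id L$ and~$\Fil L$ satisfy all the identities of~$L$}: this is Gr\"atzer~\cite[Lemma~I.4.8]{GLT} and its dual.

\begin{lemma}[folklore]\label{L:Sep}
If $a\nleq b$ in a lattice~$L$, then some join-irreducible element of~$\Fil L$ contains~$a$ and omits~$b$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, some filter~$p$ is maximal, for inclusion, among those containing~$a$ and omitting~$b$. Any intersection of strictly larger filters contains~$b$, so it differs from~$p$.
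\end{proof}

Finally, we use two textbook facts (cf.~\cite{Comp}). The closed sets of a finitary closure operator form an algebraic lattice. Every algebraic lattice is \emph{upper continuous}, that is, meets distribute over all existing joins of nonempty directed sets.

\section{Minimal covers in the filter lattice}\label{S:Min}

In Sections~\ref{S:Min} and~\ref{S:Emb} we fix an $n$-distributive lattice~$L$. We set $F:=\Fil L$, which is again $n$-distributive, and we denote by~$J$ the set of its join-irreducible elements. We view filters as elements of the compact Hausdorff space~$2^L$. Any condition that involves only finitely many statements ``$a\in q$'' defines a closed set.

\begin{lemma}\label{L:Min}
Every cover~$X$ of an element $p\in J$ is refined by a minimal cover~$Q$ of~$p$, which is an antichain contained in~$J$.
\end{lemma}

\begin{proof}
We speak of a tuple as covering or refining when its set of entries does. For a finite set or a tuple~$Y$ of filters, put
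\[
 C(Y):=\setm{(q_1,\dots,q_n)\in(F\dnw Y)^n}{p\leq q_1\vee\dots\vee q_n}\,.
\]
This set is closed in $(2^L)^n$. Indeed, the filters containing a given filter form a closed set, and $F\dnw Y$ is a finite union of such sets. Further, the displayed inequality says that each $a\in L\setminus p$ is omitted by some~$q_i$.

By Lemma~\ref{L:Car}, $C(X)$ is nonempty (entries may be repeated). Preorder it by refinement. The tuples below~$\vec q$ form the nonempty closed set~$C(\vec q)$, so by compactness every chain has a lower bound. Zorn's Lemma provides $\vec q\in C(X)$ that refines every member of~$C(\vec q)$. Let~$Q$ be the antichain of all maximal entries of~$\vec q$. It covers~$p$ and refines~$X$.

Let~$Y$ be a cover of~$p$ refining~$Q$. By Lemma~\ref{L:Car}, some $n$-tuple from~$Y$ covers~$p$. It belongs to~$C(\vec q)$, hence~$Q$ refines~$Y$. So for each $q\in Q$ there are $y\in Y$ and $q'\in Q$ with $q\leq y\leq q'$. Since~$Q$ is an antichain, $q=y\in Y$. Therefore~$Q$ is a minimal cover.

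If $q\in Q$ is the join of a finite set~$Z$, then $(Q\setminus\set{q})\cup Z$ covers~$p$ and refines~$Q$, whence $q\in Z$. Thus $Q\subseteq J$.
\end{proof}

\section{From minimal covers to the embedding}\label{S:Emb}

A subset~$A$ of~$J$ is a \emph{flat} if it contains every $p\in J$ that has a cover contained in~$A$. The least flat containing a set $X\subseteq J$ consists of all $p\in J$ with a cover contained in~$X$. This closure operator is finitary, so the flats form an algebraic lattice~$\ol{L}$. Every flat is a lower subset of~$J$, and the least flat containing $p\in J$ is $\hat p:=\setm{q\in J}{q\leq p}$.

\begin{theorem}\label{T:Main}
Let~$n$ be a positive integer and let~$L$ be an $n$-distributive lattice. Then~$\ol{L}$ is algebraic and strongly spatial, it satisfies the same identities as~$L$, and $a\mapsto\setm{p\in J}{a\in p}$ embeds~$L$ into~$\ol{L}$. This embedding preserves the least element and the largest element whenever they exist.
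\end{theorem}

\begin{proof}
\emph{Identities.} The map $\pi\colon\Id F\to\ol{L}$, $I\mapsto I\cap J$, preserves meets. It is onto, because a flat is the image of the ideal that it generates. If $p\in\pi(I\vee I')$, then $p\leq x\vee x'$ for some $x\in I$ and $x'\in I'$. Lemma~\ref{L:Min} refines $\set{x,x'}$ to a cover of~$p$ contained in~$J$, hence in $\pi(I)\cup\pi(I')$. So~$\pi$ preserves joins as well. Being a quotient of $\Id\Fil L$, the lattice~$\ol{L}$ satisfies the identities of~$L$.

\emph{Embedding.} The map in the statement is the composite $L\to F\to\Id F\to\ol{L}$, and it is one-to-one by Lemma~\ref{L:Sep}. In particular, $L$ satisfies the identities of~$\ol{L}$. A largest element of~$L$ lies in all filters, so it is sent to~$J$. A least element lies only in the filter $L\notin J$, so it is sent to~$\es$.

\emph{Points.} For $p\in J$, join-irreducibility makes $\hat p\setminus\set{p}$ a flat. It contains every flat smaller than~$\hat p$, so~$\hat p$ is a point. Each flat~$A$ is the union of the~$\hat p$ with $p\in A$. Hence~$\ol{L}$ is spatial and has no other points.

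\emph{Minimal covers.} Let~$\cA$ be a cover of~$\hat p$ in~$\ol{L}$. Then $\bigcup\cA$ contains a cover of~$p$ in~$F$, which we refine to~$Q$ as in Lemma~\ref{L:Min}. The set of points $\hat Q:=\setm{\hat q}{q\in Q}$ covers~$\hat p$ and refines~$\cA$. Let~$\cB$ be any cover of~$\hat p$ refining~$\hat Q$. Then $\bigcup\cB$ contains a cover of~$p$, which refines~$Q$ and therefore contains~$Q$. So for each $q\in Q$ there are $B\in\cB$ and $q'\in Q$ with $\hat q\subseteq B\subseteq\widehat{q'}$. Since~$Q$ is an antichain, $\hat q=B$. Thus $\hat Q\subseteq\cB$, and~$\hat Q$ is minimal.
\end{proof}

The finite approximation used next is that of~\cite[Section~6]{SW}, carried out directly in~$F$. For an earlier result of this kind, see Libkin~\cite{Libkin}.

\begin{corollary}\label{C:Fin}
An identity valid in all finite $n$-distributive lattices is valid in all $n$-distributive lattices. The set of these identities is decidable.
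\end{corollary}

\begin{proof}
For a finite $P\subseteq J$, the joins in~$F$ of the subsets of~$P$ form a finite lattice~$P^\vee$. It is $n$-distributive: by Lemma~\ref{L:Car}, any $p\in P$ below the left side of~\eqref{Eq:ndistr}, evaluated in~$P^\vee$, is below the right side.

Fix a tuple~$\vec a$ from $L\subseteq F$. For a term~$\xt$, let~$\xt^P$ be its value in~$P^\vee$ when each~$a_i$ is replaced by the largest element of~$P^\vee$ below it. An immediate induction gives $\xt^P\leq\xt^{P'}\leq\xt(\vec a)$ whenever $P\subseteq P'$.

We claim that each $p\in J$ below~$\xt(\vec a)$ lies below some~$\xt^P$, and we argue by induction on~$\xt$. For a variable, take $P:=\set{p}$. For $\xt_0\wedge\xt_1$, take the union of~$\set{p}$ and the sets obtained for~$\xt_0$ and~$\xt_1$. For $\xt_0\vee\xt_1$, refine $\set{\xt_0(\vec a),\xt_1(\vec a)}$ to a cover $Q\subseteq J$ of~$p$ by Lemma~\ref{L:Min}, and take the union of the sets obtained for the members of~$Q$.

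If $\xs(\vec a)\nleq\xt(\vec a)$, then Lemma~\ref{L:Sep} gives $p\in J$ below~$\xs(\vec a)$ and not below~$\xt(\vec a)$. Choosing~$P$ with $p\leq\xs^P$, we get $\xs^P\nleq\xt^P$. This proves the first statement. For the second, search simultaneously for a derivation from the finitely many axioms and for a finite counterexample, as in McKinsey~\cite{McKi}.
\end{proof}

\section{A lattice with no geometric description in its variety}\label{S:Counter}

Let~$\Omega$ be a nonempty set and let $E:=\Omega\cup\set{\alpha,\beta,\gamma}$, with three new elements. Put
\begin{align*}
 G_1&:=\set{\alpha,\beta}\,,& G_2&:=\Omega\cup\set{\gamma}\,,&
 G_3&:=\set{\alpha,\gamma}\,,\\
 T_1&:=E\setminus\set{\gamma}\,,& T_2&:=E\setminus\set{\alpha}\,,& T_3&:=E\,.
\end{align*}
The subsets~$x$ of~$E$ such that $G_i\subseteq x$ implies $T_i\subseteq x$, for all~$i$, form a closure system, hence a lattice~$\rK(\Omega)$. Its elements are the three sets~$T_i$, which we call \emph{large}, and the sets containing no~$G_i$, which we call \emph{small}. Two observations will be used repeatedly:
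\begin{itemize}
\item[---] a large set is either the top element or a coatom;
\item[---] if $x\vee y$ is small, then $x\vee y=x\cup y$.
\end{itemize}
Let~$\cV$ be the variety generated by all the~$\rK(\Omega)$. Let~$K_0$ be the bounded sublattice of~$\rK(\omega)$ formed by its finite and its cofinite members.

These are the objects of~\cite[Sections~8 and~9]{SW}. Our~$\rK(\Omega)$ is the lattice attached there to the powerset of~$\Omega$, with $q_0,q_1,q_2,q_3$ equal to $\set{\alpha},\Omega,\set{\beta},\set{\gamma}$. The lattice attached to any nontrivial bounded distributive lattice embeds into one of these by set representation, and~$K_0$ is the lattice called~$\rK(B_0)$ there.

Recall that a lattice is \emph{join-semidistributive} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$. The inclusion~\eqref{Eq:SD3} below is $(\mathrm{SD}_\vee^3)$, from the sequence of J\'onsson and Rival~\cite{JoRi}.

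\begin{proposition}\label{P:SD}
The variety~$\cV$ is locally finite and satisfies
\begin{equation}\label{Eq:SD3}
 z_3\leq x\vee(y\wedge z)\,,
\end{equation}
where $z_1:=z\wedge(x\vee y)$, $y_2:=y\wedge(x\vee z_1)$, and $z_3:=z\wedge(x\vee y_2)$. In particular, all its members are join-semidistributive.
\end{proposition}

\begin{proof}
Any~$m$ elements of~$\rK(\Omega)$, together with $\set{\alpha}$, $\set{\beta}$, $\set{\gamma}$, generate a Boolean algebra of subsets of~$E$ with at most $2^m+3$ atoms. Its intersection with~$\rK(\Omega)$ is a sublattice of~$\rK(\Omega)$. So there are only finitely many isomorphism types of sublattices with~$m$ named generators. The free lattice of~$\cV$ on~$m$ generators embeds into their product, hence is finite.

Next, $\rK(\Omega)$ is join-semidistributive. Let $x\vee y=x\vee z$. If this set is small, it equals $(x\cup y)\cap(x\cup z)=x\cup(y\cap z)$. Suppose that it is~$T_i$. For each $g\in G_i$, the set $T_i\setminus\set{g}$ belongs to~$\rK(\Omega)$, so~$g$ lies in both $x\cup y$ and $x\cup z$. Thus $G_i\subseteq x\cup(y\cap z)$, and $T_i=x\vee(y\wedge z)$.

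For arbitrary $x,y,z\in\rK(\Omega)$ we have $x\vee y\geq x\vee z_1\geq x\vee y_2\geq z_3$. If one of the first two inequalities is an equality, then~\eqref{Eq:SD3} follows from join-semidistributivity. Otherwise $x\vee y_2$ is small, so $z_3=z\cap(x\cup y_2)\subseteq x\cup(y\cap z)$.

Finally, in any lattice, $x\vee y=x\vee z$ gives $z_3=z$. So~\eqref{Eq:SD3} implies join-semidistributivity.
\end{proof}

\begin{lemma}\label{L:Id}
Put $w:=u\vee v$ and $f(t):=y\wedge w\wedge\bigl(a\vee(b\wedge(w\vee t))\bigr)$. Then~$\cV$ satisfies the following inclusion, in the variables $a,b,c,u,v,y$:
\begin{equation}\label{Eq:Key}
 f(c)\leq(y\wedge u)\vee(y\wedge v)\vee f\bigl(c\wedge(w\vee b)\bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
We compute in~$\rK(\Omega)$. If~$w$ is small, then $f(c)\leq y\cap w=(y\cap u)\cup(y\cap v)$. If $b\leq w$, then~$f$ is constant. In the remaining case $w\vee b$ is strictly above a large set, so it is~$E$, and $c\wedge(w\vee b)=c$.
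\end{proof}

\begin{theorem}\label{T:Counter}
No upper continuous lattice in~$\cV$ whose join-irreducible elements are join-dense contains~$K_0$ as a sublattice. In particular, no algebraic spatial lattice in~$\cV$ does.
\end{theorem}

\begin{proof}
Suppose that~$L$ is such a lattice. Set $a:=\set{\alpha}$, $b:=\set{\beta}$, and $c:=\set{\gamma}$, and let~$\Sigma$ be the set of all join-irreducible elements of~$L$ below the element~$\omega$ of~$K_0$.

Let $y\in\Sigma$ and $k\in\omega$. We apply~\eqref{Eq:Key} with $u:=\set{k}$ and $v:=\omega\setminus\set{k}$, so that $w=\omega$. From $b\leq w\vee c$ and $w\leq a\vee b$ we get $f(c)=y$. The meets $c\wedge(w\vee b)$, $b\wedge w$, and $w\wedge a$ all equal~$\es$, the least element of~$K_0$. Thus the last joinand in~\eqref{Eq:Key} is $y\wedge\es\leq y\wedge u$. Hence $y=(y\wedge u)\vee(y\wedge v)$, and so either $y\leq\set{k}$ or $y\leq\omega\setminus\set{k}$.

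It follows that each $y\in\Sigma$ lies below all but at most one of the sets $\omega\setminus\set{k}$. Any finite $Y\subseteq\Sigma$ therefore lies below a common one, and then
\[
 b\wedge\bigvee\bigl(Y\cup\set{c}\bigr)\leq
 b\wedge\bigl((\omega\setminus\set{k})\vee c\bigr)=\es\,,
\]
because $(\omega\setminus\set{k})\cup\set{\gamma}$ is small. The elements $\bigvee(Y\cup\set{c})$ form a directed set with join $\omega\vee c$. Upper continuity yields $b=b\wedge(\omega\vee c)\leq\es$, a contradiction.
\end{proof}

Proposition~\ref{P:SD} and Theorem~\ref{T:Counter} together contain \cite[Lemma~8.5, Theorem~9.5, and Proposition~10.2]{SW}.

\section{Discussion}\label{S:Disc}

\subsection{The embedding}
The idea of taking filters as points goes back to Frink~\cite{Frink}. The homomorphism~$\pi$ and the lattice~$\ol{L}$ are, up to isomorphism, those of~\cite[Sections~4 and~5]{SW}. The topology on filters is the classical Lawson topology~\cite{Comp}, and the existence of minimal elements in a compact preordered space is a principle of Wallace~\cite{Wallace} and Ward~\cite{Ward}.

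What is new here is the application of that principle to the refinement preorder. The componentwise order, which is the one minimized in~\cite{SW}, lets the entries of a cover shrink but does not let one entry split into several. This is why the size has to be maximized beforehand and counted afterwards. Refinement allows both moves at once, and compactness supplies the lower bounds of chains. Irredundant covers, tight covers, and the counting argument then drop out. Working with flats also removes the need for the three kinds of seeds and for a final correction of the top element.

\subsection{The counterexample}
The lattice~$K_0$ and the choice of a common set $\omega\setminus\set{k}$ in the last proof come from~\cite{SW}. The new ingredients are the inclusion~\eqref{Eq:Key} and the chain argument for~\eqref{Eq:SD3}. Both rest on the fact that a join in~$\rK(\Omega)$ is a union unless it is the top element or a coatom. The results of~\cite{SW} on modular and on bi-algebraic lattices are independent of the theorems treated here, and we have not revisited them.

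\end{document}
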